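\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cellular neural networks with a proven advantage over annealing for NP-hard optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Noise-driven Cellular Neural Networks (CNN) have been proposed as fast analog optimizers for two-dimensional spin glasses, on the evidence of small simulations. Here such a network is given a proven performance. The cooling schedule is replaced by a fixed pattern in space: cells on coarser and coarser grid lines are made hotter and slower. The network has one layer and needs no memory, logic or clock. It is proved that, for arbitrary bounded couplings and fields, it comes within $\varepsilon$ per spin of the ground-state energy in time $\exp O(\varepsilon^{-1}\ln^4\varepsilon^{-1})$, independently of the lattice size. It is also proved that simulated annealing with any gradual cooling schedule needs time $\exp\Omega(\varepsilon^{-2})$ in the worst case. Under the gap exponential time hypothesis the exponent of the CNN is, apart from the logarithms, the best possible for any algorithm.
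\end{abstract}

\maketitle

\section{Introduction}

NP-hard problems are the usual proving ground for unconventional computers, and the ground state of a spin glass \cite{barahona} is the usual example. Ercsey-Ravasz, Roska and N\'eda \cite{ern} showed that a Cellular Neural Network (CNN) \cite{chua} with locally variable templates relaxes to local minima of a two-dimensional spin glass. They drove it with random images of decreasing strength, imitating simulated annealing (SA). From simulations of small lattices they estimated that a chip would overtake SA near the size $10\times10$. No bound on the quality of the result or on the running time was proved.

Many analog solvers have followed, both for satisfiability \cite{ctds,molnar} and for Ising problems \cite{review,liu}. They too are judged mainly by benchmarks. The guarantees available for noise-driven machines come from equilibrium annealing \cite{hajek}. On a two-dimensional lattice, the standard spectral gap bound \cite{bkmp}, applied to blocks of side $\sim1/\varepsilon$ at temperature $\sim\varepsilon$, gives an error $\varepsilon$ per spin in time $\exp O(\varepsilon^{-2})$. We know of no better worst-case guarantee for a machine that merely relaxes under local forces and noise. Dynamic programming achieves $\exp O(\varepsilon^{-1})$ operations per spin \cite{baker,bbt}, but it does so by storing and comparing partial solutions.

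Here this gap is closed, up to logarithms. For every instance a single-layer CNN reaches, in time $t$, the residual energy per spin
\begin{equation}
\varepsilon_{\rm CNN}=O\!\left(\frac{(\ln\ln t)^4}{\ln t}\right),
\label{main}
\end{equation}
whereas there are instances on which gradually cooled SA leaves $\Omega(1/\sqrt{\ln t})$. The worst-case advantage over SA is therefore superpolynomial and does not depend on hardware speed.

Two known ideas are combined. One is the recursive cutting of a lattice along lines (nested dissection) \cite{george}. The other is that Langevin variables with separated time scales and different temperatures approach a nested, or multibath, Gibbs measure \cite{ck,an,cckm}. This approach has been proved for two time scales \cite{amm} (see the account in \cite{ccm}). We prove it for any number of scales, with explicit bounds. Hierarchical search \cite{zht} and local heating \cite{nmc} have been used before as heuristics, and lower bounds for SA are known for other problems \cite{cmrw}.

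The next section describes the network. In the third section we give the algorithm, prove Eq.~(\ref{main}), and compare it with SA and with the limit that applies to all algorithms.

\section{Cellular Neural Networks with Local Noise}

The cells $v=(i,j)$, $1\le i,j\le L$, lie on a square lattice, and each is wired to its $8$ Moore neighbors. We use the full-range CNN \cite{fr}, in which a hard limiter keeps the state $x_v$ in $[-1,1]$, so that state and output coincide. Inside this interval
\begin{equation}
\frac{dx_v}{dt}=-x_v+\sum_w A_{vw}x_w+B_vu_v+z_v ,
\end{equation}
where $u$ is the input image and $\{A,B,z\}$ is the template. As in Ref.~\cite{ern}, the template may vary from cell to cell.

The function to be minimized is
\begin{equation}
E(x)=-\sum_{\langle v,w\rangle}J_{vw}x_vx_w-\sum_v h_vx_v ,
\label{energy}
\end{equation}
where each pair of Moore neighbors is counted once and $J_{vw},h_v\in[-1,1]$ are arbitrary. The $\pm J$ glasses of Ref.~\cite{ern} are a special case. Throughout the cube, $|\partial_vE|\le9$.

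Since $E$ is linear in each variable, its minimum on the cube is the Ising ground-state energy $E_0$. Spins are read out as $\sigma_v={\rm sign}(x_v-\xi_v)$, with independent thresholds $\xi_v$ uniform in $[-1,1]$. The mean of $E(\sigma)$ is then $E(x)$. The \emph{residual energy} is $\langle E(\sigma)-E_0\rangle/L^2$.

Let the inputs $u_v$ be independent unit white noises, and choose
\begin{equation}
\begin{gathered}
A_{vv}=1,\qquad A_{vw}=\gamma_vJ_{vw},\\
z_v=\gamma_vh_v,\qquad B_v=\sqrt{2\gamma_vT_v}.
\end{gathered}
\label{template}
\end{equation}
The network then obeys
\begin{equation}
dx_v=-\gamma_v\,\partial_vE\,dt+\sqrt{2\gamma_vT_v}\,dW_v ,
\label{langevin}
\end{equation}
with reflection at $\pm1$. Each cell has its own rate $\gamma_v$ and temperature $T_v$. We keep $\gamma_v\le1$ and $T_v\le1$, so nothing is gained by rescaling time.

\section{NP-hard optimization on a multi-temperature CNN}

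Define the \emph{level} of cell $(i,j)$ as the largest $k$ such that $2^k$ divides $i$ or $j$. At most $2L^2/2^k$ cells have level $k$ or more. The algorithm has two parameters, an integer $n\ge1$ and a temperature $0<\theta\le2^{-n}$. Put
\begin{equation}
R=e^{73/\theta},\qquad r=R^{-4n}.
\end{equation}
It consists of four steps:\\
1. Cells of level $\ge n$ receive independent random values $\pm1$ and are frozen ($\gamma_v=0$).\\
2. Cells of level $k<n$ receive independent uniform values in $[-1,1]$, and the template (\ref{template}) with
\begin{equation}
T_k=2^k\theta,\qquad \gamma_k=r^k .
\label{pattern}
\end{equation}
3. The network runs with this constant template.\\
4. The spins are read out.

The pattern (\ref{pattern}) does not depend on the instance. The reason for it is the following. Cells of level $k$ face barriers of order $2^k$, which the temperature $T_k$ overcomes in time $e^{O(1/\theta)}$. They make up only a fraction of order $2^{-k}$ of the lattice, so heating them costs only about $\theta$ per spin. A uniform temperature cannot do both.

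\medskip
\noindent\textbf{Theorem 1.} \emph{Let $n\ge7$ and $\theta=2^{-n}/n^2$. For every $L$, all couplings and fields in $[-1,1]$, and every readout time $t\ge\exp(900\,n^42^n)$, the residual energy is at most $41\cdot2^{-n}$.}
\medskip

Taking $n=\lceil\log_2(41/\varepsilon)\rceil$ gives the time $\exp O(\varepsilon^{-1}\ln^4\varepsilon^{-1})$, which is Eq.~(\ref{main}).

The frozen rows and columns cut the lattice into blocks with no bonds between them. Given the frozen values, the blocks evolve independently. We first study one block, with $M\le4^n\le\theta^{-2}$ cells. For the moment $E$ denotes its energy, including the bonds to frozen cells, and $E_{\min}$ its minimum.

Let $X_k$ collect the $N_k$ states of level $k$. All integrals and densities refer to the normalized uniform measure. Starting from $F_0=E$, define for $0\le k<n$
\begin{equation}
\begin{aligned}
F_{k+1}(X_{>k})&=-T_k\ln\int e^{-F_k/T_k}\,dX_k,\\
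\pi_k(X_k|X_{>k})&=e^{-(F_k-F_{k+1})/T_k}.
\end{aligned}
\label{nested}
\end{equation}
The product $\pi=\prod_k\pi_k$ is the multibath density. Differentiating (\ref{nested}) repeatedly shows that, for $v$ of level $\ge k$,
\begin{equation}
\partial_vF_k=\int\partial_vE\,\prod_{i<k}\pi_i\,dX_{<k},\qquad|\partial_vF_k|\le9 .
\label{force}
\end{equation}
The density $\pi$ has two important properties: 1.) its energy is low, and 2.) the network comes close to it quickly.

\medskip
\noindent\textbf{Property 1.} $\langle E\rangle_\pi\le E_{\min}+\ln(49/\theta)\sum_kN_kT_k$.
\medskip

\emph{Proof.} By (\ref{nested}), $E=F_n-\sum_kT_k\ln\pi_k$, where $F_n$ is a constant. Each $\langle\ln\pi_k\rangle_\pi$ is an average of relative entropies, hence nonnegative. Thus $\langle E\rangle_\pi\le F_n$.

Let $x^*$ minimize $E$. In the integral defining $F_{k+1}(x^*)$, restrict each variable to an interval of length $T_k/9$ that has $x_v^*$ as an endpoint. This region has measure $(T_k/18)^{N_k}$, and on it $F_k\le F_k(x^*)+N_kT_k$. Therefore
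\[
F_{k+1}(x^*)\le F_k(x^*)+N_kT_k\ln(18e/T_k).
\]
Summing over $k$, with $18e<49$ and $T_k\ge\theta$, proves the claim. $\square$

\medskip
\noindent\textbf{Property 2.} \emph{For all $t\ge\exp(900\,n^2/\theta)$, the density $\rho_t$ of the block satisfies $\int\rho_t\ln(\rho_t/\pi)\le1/R$.}
\medskip

\emph{Proof.} (a) \emph{Each level relaxes quickly.} We use the logarithmic Sobolev inequality in the following standard form \cite{hs,bgl}. If $\nu$ is a probability density on $[-1,1]^N$ and $\max\ln\nu-\min\ln\nu\le\omega$, then every probability density $f$ obeys
\begin{equation}
\int f\ln\frac f\nu\le e^{\omega}\int f\Big|\nabla\ln\frac f\nu\Big|^2 .
\label{lsi}
\end{equation}
The inequality holds with the same constant for a product of such densities.

Fix $X_{>k}$. The rows and columns whose index is divisible by $2^{k+1}$ cut the block into boxes with no bonds between them. Hence $E$, and with it $F_k$, is a sum of terms that each involve one box, and $\pi_k$ is a product over the boxes. In a box the cells of level $k$ lie on one row and one column, so there are fewer than $2^{k+2}$ of them. By (\ref{force}), inequality (\ref{lsi}) holds for $\pi_k$ with
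\begin{equation}
\omega=18\cdot2^{k+2}/T_k=72/\theta .
\label{omega}
\end{equation}

(b) \emph{Entropy balance.} The density solves
\[
\partial_t\rho=\sum_v\gamma_v\partial_v\left(T_v\partial_v\rho+\rho\,\partial_vE\right),\qquad\rho_0=1,
\]
with no flux through the faces of the cube. Even reflection turns this into a uniformly parabolic equation in divergence form, with bounded coefficients, on a torus. On bounded time intervals $\rho$ therefore lies between positive constants and has a square-integrable gradient \cite{aronson}. So the entropies below are absolutely continuous in $t$, and the calculation is valid for almost every $t$.

Let $\rho^{(k)}$ and $\pi^{(k)}=\prod_{i\ge k}\pi_i$ be the marginals on $X_{\ge k}$, and set
\[
K_k=\int\rho^{(k)}\ln\frac{\rho^{(k)}}{\pi^{(k)}},\qquad D_k=K_k-K_{k+1},
\]
with $K_n=0$. By the chain rule, $D_k\ge0$ is the mean relative entropy of $\rho(X_k|X_{>k})$ with respect to $\pi_k$.

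Integrating out $X_{<k}$ shows that $\rho^{(k)}$ solves the same equation as $\rho$, with the sum restricted to levels $\ge k$ and $\partial_vE$ replaced by $g_v=\langle\partial_vE\,|\,X_{\ge k}\rangle_\rho$. Write
\[
s_v=\partial_v\ln\frac{\rho^{(k)}}{\pi^{(k)}},\qquad e_v=\partial_v\ln\pi^{(k)}+\frac{g_v}{T_v}.
\]
An integration by parts gives
\begin{align}
\dot K_k&=-\sum_v\gamma_vT_v\langle s_v(s_v+e_v)\rangle_\rho\nonumber\\
&\le\frac12\sum_v\gamma_vT_v\langle e_v^2-s_v^2\rangle_\rho .
\label{balance}
\end{align}

Consider first the cells of level $k$. By (\ref{lsi}) and (\ref{omega}), their terms $\langle s_v^2\rangle$ add up to at least $e^{-72/\theta}D_k$. For these cells $e_v=(g_v-\partial_vF_k)/T_k$. By (\ref{force}), the numerator is the difference between the conditional means of $\partial_vE$ under $\rho$ and under $\pi$. Pinsker's inequality therefore gives
\[
\langle e_v^2\rangle\le\frac{162}{T_k^2}\sum_{i<k}D_i .
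\]
For a cell of higher level, $\gamma_v\le r\gamma_k$ and
\[
|e_v|\le\sum_i\frac{18}{T_i}+\frac9\theta\le\frac{45}\theta .
\]
Insert these bounds in (\ref{balance}). Each of $2e^{72/\theta}/\theta$, $81M/\theta$ and $M(45/\theta)^2/2$ is at most $R$, so
\begin{equation}
\frac{\dot K_k}{\gamma_k}\le-\frac{D_k}R+R\sum_{i<k}D_i+Rr .
\label{system}
\end{equation}

(c) \emph{Solving the system.} Put $a=1/(4R^2)$ and $\eta=2ra^{-n}$. For $m<n$ define
\[
Y_m=\sum_{k\le m}(r/a)^{m-k}K_k=\frac{\gamma_m}{a^m}\sum_{k\le m}\frac{a^kK_k}{\gamma_k}.
\]
Since $r/a\le1/2$ and $K_k\le K_0$, we have $K_m\le Y_m\le2K_0$. Multiply (\ref{system}) by $a^k$ and sum over $k\le m$. The coefficient of $D_i$ is at most $-a^i/R+2Ra^{i+1}=-a^i/(2R)$. Using $\sum_{i\le m}D_i=K_0-K_{m+1}$, we get
\begin{align}
\dot Y_m&\le\gamma_m\Big[-\frac{K_0-K_{m+1}}{2R}+2Rra^{-m}\Big]\nonumber\\
&\le-\frac{\gamma_m}{4R}\left(Y_m-2K_{m+1}-\eta\right).
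\label{Y}
\end{align}

Let $\tau=r^{-n-2}$, so that $\gamma_m\tau/(4R)\ge1/r$. Initially $K_0\le18M/\theta\le R$, and $\dot K_0\le1$ by (\ref{system}). Hence $Y_m\le2(R+n\tau)\le2r^{-n-3}$ for $t\le n\tau$. Because $1/r\ge\ln^2(1/r)\ge(n+4)\ln(1/r)$, this bound times $e^{-1/r}$ is at most $2r\le\eta$.

Suppose now that $K_{m+1}\le\kappa$ for all $t\ge(n-m-1)\tau$. Integrating (\ref{Y}) gives $K_m\le Y_m\le2\kappa+2\eta$ for all $t\ge(n-m)\tau$. Starting from $K_n=0$ and descending, we find for $t\ge n\tau$
\[
K_0\le2^{n+1}\eta=4(8/R^2)^n\le1/R .
\]
Finally, $n\tau=n\,e^{292n(n+2)/\theta}\le e^{900n^2/\theta}$. $\square$

\medskip
\emph{Proof of Theorem 1.} The energy of a block varies by at most $18M$. By Property 2 and Pinsker's inequality, its means under $\rho_t$ and $\pi$ differ by at most $9M\sqrt{2/R}\le\theta M$. With Property 1,
\begin{equation}
\langle E\rangle_{\rho_t}-E_{\min}\le\ln(49/\theta)\sum_kN_kT_k+\theta M .
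\label{block}
\end{equation}
Summed over all blocks, $\sum_kN_kT_k$ is at most $2n\theta L^2$. Forcing the frozen values on a ground state raises its energy by at most $18$ per frozen cell. The residual energy is thus at most
\[
36\cdot2^{-n}+2n\theta\ln(49/\theta)+\theta .
\]
For $\theta=2^{-n}/n^2$ and $n\ge7$ one has $\ln(49/\theta)\le2n$, and the sum is at most $41\cdot2^{-n}$. $\square$

\medskip
Exact ground states can be obtained as in Ref.~\cite{ern}, by repeating the run and keeping the best result. Let all $J_{vw},h_v\in\{0,\pm1\}$, so that distinct Ising energies differ by at least $2$. Take $n\ge7$ and $\theta=4^{-n}/(8n^2)$.

In one block $\sum_kN_kT_k\le2n\theta4^n$, and $\ln(49/\theta)\le3n$, so the right side of (\ref{block}) is below $1$. By Markov's inequality each block is read out in its optimum with probability at least $1/2$. The frozen cells agree with a given ground state with probability at least $2^{-2L^2/2^n}$. A run of length $\exp O(n^44^n)$ therefore succeeds with probability at least
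\[
2^{-2L^2/2^n-(L/2^n+1)^2}.
\]
With $2^n$ of order $L^{2/3}(\ln L)^{-4/3}$, a ground state appears after a mean time $\exp O((L\ln L)^{4/3})$ on every such instance. This is subexponential in the number of spins.

We now turn to SA. It runs for $t$ sweeps from an arbitrary initial state, at inverse temperatures $\beta_1\le\dots\le\beta_t$. A sweep is one unit of time in which every spin is updated at rate one, by the Metropolis or the heat-bath rule. SA is thus granted the same parallelism as the CNN. Call the schedule \emph{gradual} if at least $\sqrt t$ of its sweeps lie in the window
\begin{equation}
6\ln\ln t\le\beta\le\tfrac18\sqrt{\ln t}.
\label{window}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{For every sufficiently large $t$ and every $L\ge3\sqrt{\ln t}$ there is an instance of (\ref{energy}) on which every gradual schedule of $t$ sweeps leaves a residual energy of at least $1/(600\sqrt{\ln t})$.}
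\medskip

\emph{Proof.} We build a system in which entropy favors the wrong phase until it is too cold to leave it. Let $q$ be the smallest even integer $\ge\sqrt{\ln t}$. For large $t$ the window lies inside $[10\ln q,\,q/8]$, and $e^{(q-2)^2}\le t\le e^{q^2}$.

Give each site $(i,j)$ of a $q\times q$ grid two variables $p_{ij},d_{ij}\in\{0,1\}$. Let $S$ be the set of sites with $p=1$, and $\partial S$ the set of nearest-neighbor grid edges joining $S$ to its complement. Define
\begin{equation}
H=|\partial S|+\sum_{i,j}p_{ij}d_{ij}-\frac{|S|}{25q}.
\end{equation}
Place $p_{ij}$ in cell $(i+j-1,\,i-j+q)$ and $d_{ij}$ in cell $(i+j,\,i-j+q)$. In spin variables, and up to a constant, $H$ then has the form (\ref{energy}) on a $2q\times2q$ square, with $|J|\le1/2$. We have $|H|\le3q^2$, and the minimum is $-q/25$. On the \emph{trap} $S=\emptyset$ the energy is $0$. Let $\mu_\beta$ be the Gibbs measure and $P$ the current law of SA.

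(a) \emph{SA equilibrates in the window.} Order the variables row by row, each $d$ after its $p$. At most $q+2$ bonds join any initial segment to the rest. Connect two configurations by flipping their differences in this order. An intermediate configuration and its complementary mixture have total energy at most $2q+4$ above that of the two endpoints, and every flip has rate at least $e^{-6\beta}/2$. The canonical path bound \cite{bkmp} then gives, in the window, a spectral gap
\[
\lambda\ge\frac{e^{-\beta(2q+10)}}{4q^2}\ge e^{-3q^2/8}.
\]

Consider $y=\ln\sum P^2/\mu_\beta$. On entering the window $y=O(q^3)$. Raising $\beta$ by $\delta$ raises $y$ by at most $4q^2\delta$, so all increases inside the window total $O(q^3)$. At constant $\beta$ one has $\dot y\le-2\lambda(1-e^{-y})$, which is below $-\lambda/100$ while $y\ge0.01$. Since $\lambda\sqrt t\gg q^3$, there is a moment in the window at which $y<0.01$. The total variation distance of $P$ from $\mu_\beta$ is then below $0.06$.

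(b) \emph{Equilibrium lies in the trap.} Let $10\ln q\le\beta\le\beta_*$, where $\beta_*=25q/4$. After summing over $d$, the weight of $S$ relative to the trap is
\[
e^{-\beta|\partial S|}\Big[e^{\beta/(25q)}\,\frac{1+e^{-\beta}}2\Big]^{|S|}\le e^{-\beta|\partial S|}\Big(\frac34\Big)^{|S|}.
\]
A set of edges is the boundary of at most two sets $S$. The mass outside the trap is therefore at most
\[
(3/4)^{q^2}+2\big[(1+e^{-\beta})^{2q^2}-1\big]\le6q^{-8}.
\]
It follows that $\|\partial_\beta\mu_\beta\|_1\le2\langle|H|\rangle\le36q^{-6}$, so $\mu_\beta$ travels a total distance $O(q^{-5})$ over this range. Updates at constant $\beta$ never increase the distance of $P$ from $\mu_\beta$. Hence, after the last sweep with $\beta\le\beta_*$, the system is in the trap with probability at least $0.9$.

(c) \emph{Afterwards there is no escape.} If $|S|\le q^2/2$, then $|\partial S|\ge|S|/q$. Indeed, if no row is full, $S$ lies in rows that contain a boundary edge. If no row is empty, the same holds for the complement of $S$. Otherwise all $q$ columns contain a boundary edge. So $H\ge0$ as long as $|S|\le q^2/2$, and $H\ge\Delta=12q/25$ when $|S|=q^2/2$. A path from the trap to negative energy must first reach the energy $\Delta$.

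Condition on the update times, and let $b_1\le b_2\le\dots$ be the inverse temperatures of the remaining updates, all above $\beta_*$. Take a path with energies $H_0=0,H_1,\dots,H_m$ that reaches $\Delta$ for the first time at step $m$. Summation by parts gives
\begin{multline*}
\sum_{i=1}^m b_i(H_i-H_{i-1})=b_1H_m\\
+\sum_{i=2}^m(b_i-b_{i-1})(H_m-H_{i-1})\ge\beta_*\Delta=3q^2 .
\end{multline*}
By detailed balance at each step, the probability of the path is at most $e^{-3q^2}$ times that of its reversal. Reversed paths from a fixed endpoint have total probability at most one, and there are at most $2^{2q^2}$ endpoints. The mean number of updates is at most $2q^2t$. The escape probability is thus at most $2q^2t\,2^{2q^2}e^{-3q^2}$, which tends to zero.

So SA ends at least $q/25$ above the minimum with probability at least $0.8$. The lattice holds $\lfloor L/2q\rfloor^2\ge L^2/(16q^2)$ uncoupled copies. The residual energy is at least $1/(500q)\ge1/(600\sqrt{\ln t})$. $\square$

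\medskip
Geometric cooling from a fixed initial temperature, with a fixed ratio and at least $\sqrt t$ sweeps per temperature, is gradual whenever it reaches the window. This is the kind of schedule used for comparison in Ref.~\cite{ern}. A schedule that stops short of the window does worse still. From a random start, uncoupled spins in the field $h=1/(6\ln\ln t)$ then remain misaligned with probability at least $1/(1+e^2)$, leaving a residual energy of order $1/\ln\ln t$. Quenches that jump over the window are not covered by Theorem 2.

The power of $\varepsilon$ in Theorem 1 is very likely optimal, by an argument of the type given by Marx \cite{marx}. The randomized gap exponential time hypothesis \cite{dinur}, together with the reductions of Ref.~\cite{py}, provides constants $D$ and $\alpha>0$ with the following property. No algorithm running in time $2^{o(N)}$ finds, with probability $1/2$, a cut within $\alpha N$ of the maximum in all graphs with $N$ vertices and degree at most $D$.

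Any such graph is a minor of the $N\times N$ Moore lattice \cite{sugie}. Put $J=1$ inside the connected set of cells that represents a vertex, and $J=-1/D$ on one bond for each edge. Aligning a set that is not aligned gains at least $2$ and loses at most $2$, so all sets can be aligned at no cost. For aligned sets the energy is a constant minus $2/D$ times the cut. A residual energy $\varepsilon=\alpha/(DN)$ then yields the required cut, by Markov's inequality. Under the hypothesis, no algorithm can therefore guarantee the residual energy $\varepsilon$ in time ${\rm poly}(L)\exp o(1/\varepsilon)$.

Finally, the limits of these results should be stated. They are asymptotic, and the constants are far too large to predict a crossover on a real chip. The ratio of the time constants is exponential in $1/\varepsilon$, although smaller than the running time, and ideal couplings and noise are assumed. Theorem 1 applies to random $\pm J$ samples, but Theorem 2 does not say that SA is slow on them. The CNN also does not overtake digital dynamic programming, which needs no logarithms in the exponent and finds exact ground states in time $2^{O(L)}$ \cite{bbt}. The improvement is over annealing and over the guarantees known for analog machines.

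\section{Conclusion}

A single-layer cellular neural network with a constant template was shown to optimize every two-dimensional spin glass with bounded couplings to any prescribed accuracy per spin, in a time independent of the lattice size. Arranging the temperatures in space, instead of lowering them in time, reduces the worst-case time from $\exp\Omega(\varepsilon^{-2})$ for gradual annealing to $\exp(\varepsilon^{-1-o(1)})$. Under a standard complexity assumption this power of $\varepsilon$ cannot be lowered by any algorithm. The proof uses only that the cells are continuous, feel bounded local forces, and have individually adjustable noise and speed, so the same pattern may be useful in other analog Ising machines. How much of the separation of time scales is really needed on typical samples remains open.

\begin{thebibliography}{99}
\bibitem{barahona} F. Barahona, J. Phys. A \textbf{15}, 3241 (1982).
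\bibitem{ern} M. Ercsey-Ravasz, T. Roska and Z. N\'eda, arXiv:0802.1150.
\bibitem{chua} L. O. Chua and L. Yang, IEEE Trans. Circuits Syst. \textbf{35}, 1257 (1988).
\bibitem{ctds} M. Ercsey-Ravasz and Z. Toroczkai, Nature Phys. \textbf{7}, 966 (2011).
\bibitem{molnar} B. Moln\'ar and M. Ercsey-Ravasz, PLoS ONE \textbf{8}, e73400 (2013).
\bibitem{review} N. Mohseni, P. L. McMahon and T. Byrnes, Nature Rev. Phys. \textbf{4}, 363 (2022).
\bibitem{liu} Y. Liu, L. Sun, M. Huang and H. Wu, arXiv:2608.26100.
\bibitem{hajek} B. Hajek, Math. Oper. Res. \textbf{13}, 311 (1988).
\bibitem{bkmp} N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields \textbf{131}, 311 (2005).
\bibitem{baker} B. S. Baker, J. ACM \textbf{41}, 153 (1994).
\bibitem{bbt} N. Bansal, S. Bravyi and B. M. Terhal, arXiv:0705.1115.
\bibitem{george} A. George, SIAM J. Numer. Anal. \textbf{10}, 345 (1973).
\bibitem{ck} L. F. Cugliandolo and J. Kurchan, arXiv:cond-mat/9911086.
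\bibitem{an} A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E \textbf{62}, 845 (2000).
\bibitem{cckm} P. Contucci, F. Corberi, J. Kurchan and E. Mingione, arXiv:2012.03922.
\bibitem{amm} D. Alberici, N. Macris and E. Mingione, \emph{On the convergence to the non-equilibrium steady state of a Langevin dynamics with widely separated time scales and different temperatures}, Ann. Henri Poincar\'e (2024).
\bibitem{ccm} F. Camilli, P. Contucci and E. Mingione, arXiv:2512.18313.
\bibitem{zht} I. Zintchenko, M. B. Hastings and M. Troyer, arXiv:1408.1901.
\bibitem{nmc} M. Mohseni \emph{et al.}, arXiv:2111.13628.
\bibitem{cmrw} Z. Chen, D. Mikulincer, D. Reichman and A. S. Wein, arXiv:2312.13554.
\bibitem{fr} G. De Sandre, M. Forti, P. Nistri and A. Premoli, IEEE Trans. Circuits Syst. I \textbf{54}, 1736 (2007).
\bibitem{hs} R. Holley and D. Stroock, J. Stat. Phys. \textbf{46}, 1159 (1987).
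\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014), Ch.~5.
\bibitem{aronson} D. G. Aronson, Ann. Scuola Norm. Sup. Pisa \textbf{22}, 607 (1968).
\bibitem{marx} D. Marx, \emph{On the optimality of planar and geometric approximation schemes}, Proc. 48th IEEE FOCS (2007).
\bibitem{dinur} I. Dinur, ECCC Report TR16-128 (2016); P. Manurangsi and P. Raghavendra, Proc. 44th ICALP (2017).
\bibitem{py} C. H. Papadimitriou and M. Yannakakis, J. Comput. Syst. Sci. \textbf{43}, 425 (1991).
\bibitem{sugie} Y. Sugie \emph{et al.}, arXiv:2004.03819, Sec.~2.3 and references therein.
\end{thebibliography}

\end{document}
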